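# The randomness complexity of private parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of k parties holds n bits. They want to compute the bitwise parity of their inputs so that no t of them learn anything else. Kerenidis, Rosén and Urrutia showed that for t = 1, oblivious protocols need (1−2/k)n random bits. We determine the number of random bits needed, up to an absolute constant factor, for arbitrary protocols and all n, k and 2 ≤ t ≤ k−2. For n = 1 the answer is Θ(t² + t log k). This improves both the best known upper bound, O(t² log(k/t)), and the best known lower bound, Ω(t² + log k). We also prove the Kerenidis–Rosén–Urrutia bound on the public information cost of parity without assuming obliviousness.

## 1. Introduction

Party i ∈ [k] holds xᵢ ∈ 𝔽₂ⁿ, and the parity is σ(x) = x₁ + ⋯ + x_k. Let R(k,t,n) be the least worst-case total number of random bits used by a perfectly correct, perfectly t-private protocol for σ. Section 2 gives the definitions. Logarithms are base 2.

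### Previous results

Kerenidis, Rosén and Urrutia [KRU] introduced the public information cost, PIC. They proved that every zero-error *oblivious* protocol for σ (one with a fixed communication pattern) has PIC at least n(k−1). They deduced that oblivious 1-private protocols need (1−2/k)n random bits. Rosén and Urrutia [RU] later proved an Ω(nk) communication lower bound for bounded-error protocols when n = Ω(k).

The best known bounds on R are as follows.

- Kushilevitz and Mansour [KM] proved R(k,t,1) = O(t² log(2k/t)) by the probabilistic method.
- Gál and Rosén [GR] proved R(k,t,1) = Ω(log k) for t ≥ 2, even with a trusted dealer. They obtained Ω(t log(k/t)) only for a restricted class of protocols.
- Goyal, Ishai and Song [GIS] proved R(k,t,1) = Ω(t²) and gave an explicit protocol with O(t² log² k) random bits. They extended their results to symmetric functions and showed how to amortize over several additions.
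- Blundo, De Santis, Persiano and Vaccaro [BDPV] proved that n(k−1)(k−2)/2 bits is optimal for modular addition when t = k−2.
- Sun [Sun] proved R(k,t,n) ≥ nt(k−1)/(k−t), and showed that this is the optimal rate as n → ∞ with k and t fixed. Together with the one-mask protocol in [KRU], this gives R(k,1,n) = n.

So the case t = 1 and the limit of long inputs are settled. The general order of growth was open even for n = 1.

### New results

Put Λ = min{n, log(2k/(k−t))}, so that Λ ≥ 1, and

$$\Phi=\frac{ntk}{k-t}+t^2\Lambda+t\log k .$$

**Theorem 1.** For all n ≥ 1 and 2 ≤ t ≤ k−2,

$$\Phi/40\le R(k,t,n)\le 36\,\Phi .$$

In particular R(k,t,1) = Θ(t² + t log k), and R(k,t,n) = Θ(t(n + t + log k)) for t ≤ k/2.

The first term of the lower bound is Sun's, and the Ω(t²) part of the second is from [GIS]. The term t log k, the factor Λ and the matching upper bound are new. Two examples show the size of the improvement.

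- For n = 1 and t ≈ √(log k), the previous bounds were Ω(log k) and O(log² k). The answer is Θ((log k)^{3/2}).
- For n = k−t ≈ √k, the previous lower bounds give Ω(k²). The answer is Θ(k² log k).

The next theorem removes the restriction on protocols in [GR].

**Theorem 2.** With a trusted dealer, the randomness complexity of σ is Θ(t(n + log(k/t))) for all n ≥ 1 and 2 ≤ t ≤ k−2.

We also strengthen the information bound of [KRU].

**Theorem 3.** Under uniform inputs, every zero-error protocol for σ, oblivious or not, has PIC ≥ n(k−1), and this is tight. If all parties always halt and party k outputs σ with error probability at most ε ≤ 1/2, then PIC ≥ (k−1)((1−ε)n − h₂(ε)), where h₂ is the binary entropy.

The lower-bound method also applies beyond parity.

**Theorem 4.** Let 2 ≤ t ≤ k−2.

(a) Let k ≥ 6 and let f : {0,1}ᵏ → {0,1} depend on all its variables. Every strongly t-private protocol for f uses at least $\log\binom{\lfloor (k-6)/4\rfloor}{\lfloor t/2\rfloor}$ random bits.

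(b) Every t-private protocol for AND in which party k (and possibly others) outputs the result uses at least max{t(t+1)/2, (t log k)/6} random bits.

With the upper bound of [CKOR], part (b) shows that AND has randomness complexity Θ(log k) for each fixed t ≥ 2. For t = 1, a constant number of bits suffices [K+].

## 2. Model and basic facts

**Protocols.** Every two parties share a private FIFO link. Each party runs a sequential program, which is deterministic given its input and random tape. A step tosses a coin, sends a message, waits for the next message from a party of the program's choice, writes an irrevocable output, or halts. Executions are finite, and end when every party has halted or is waiting on an empty link.

This is the model of [KRU]. It contains the synchronous model, with silence encoded as a blank message.

The *transcript* is τ = (τ_e), where e ranges over the links and the *label* τ_e consists of the two sequences of messages sent on e. For S ⊆ [k], let τ_S be the labels of all links meeting S, and write τᵢ for τ_{ {i} }. The *view* of S consists of its inputs, its tapes and τ_S.

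Thus a party sees every message delivered to it. This agrees with [KRU] whenever all messages are eventually read. In an oblivious protocol, unread messages can simply be deleted.

**Correctness.** A protocol computes σ if, in every execution, each of the n bits of σ(x) is output by some party and all outputs are correct. As in [KRU], which party outputs a given bit may depend on the execution.

**Privacy.** A protocol for f is *t-private* if, for every T with |T| ≤ t, the view of T has the same law on any two inputs x, x′ with x_T = x′_T and f(x) = f(x′). It is *strongly t-private* if only party k outputs and, for T not containing k, the same holds without the condition f(x) = f(x′).

Our lower bounds for σ assume only t-privacy, and our protocols are strongly t-private. So Theorems 1 and 2 hold whether one party or every party is to learn the result.

**Randomness.** A protocol *uses r random bits* if at most r private coins are tossed in total in every execution. Public coins may be allowed for free. Privacy is then required for each of their values, so we fix them.

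In the *dealer model*, an incorruptible dealer with no input first tosses coins and gives each party a string. That string is treated as part of the party's tape, and the dealer's coins count towards r.

Let P_x be the law of τ on input x. Every possible transcript has probability at least 2⁻ʳ, so

$$|\operatorname{supp}P_x|\le 2^r. \tag{1}$$

**Lemma 5 (cut and paste).** Let E and E′ be executions whose transcripts satisfy τᵢ = τ′ᵢ. Form a hybrid execution in which party i has its input and tape from E′, and the other parties have theirs from E. Then the run of i is a prefix of its run in E′, and the run of every other party is a prefix of its run in E.

*Proof.* Use induction on the steps of the hybrid. While the claim holds, the sequence sent in each direction of each link is a prefix of the corresponding sequence in τ. For links at i, this uses τᵢ = τ′ᵢ. So a message that a party reads is the one it reads at that point of its reference run. Every other step is determined by the party's past, input and tape. ∎

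Taking E′ = E shows that the transcript does not depend on message delays. The next lemma is a version of a standard fact [CK, BDPV, GIS].

**Lemma 6.** In a protocol computing σ, suppose that executions on x and x′ have τᵢ = τ′ᵢ and σ(x) = σ(x′). Then xᵢ = x′ᵢ. In the dealer model, this holds when both executions use the same tapes.

*Proof.* Every output of the hybrid is also an output of one of the two executions. So the hybrid input has parity σ(x). That parity also equals σ(x) + xᵢ + x′ᵢ. ∎

We use Shearer's inequality [CGFS]: if a random set of coordinates contains each coordinate with probability p, then the expected entropy of the corresponding marginal of a random vector Y is at least pH(Y). For a uniformly random s-subset S of [k] and any random transcript τ, this gives

$$\mathbb E_S\,H(\tau_S)\ge p_sH(\tau),\qquad p_s=1-\frac{(k-s)(k-s-1)}{k(k-1)}. \tag{2}$$

## 3. Public information cost: proof of Theorem 3

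Let X be the uniform input and Πᵢ the messages received by i. Let Ω consist of the private tapes Ωᵢ and the public tape Ωᵖ. The definition in [KRU] is

$$\mathrm{PIC}=\sum_i I(X_{-i};\Pi_i\Omega_{-i}\mid X_i\Omega_i\Omega^{p}).$$

The tapes are independent of X, and (X,Ω) determines Πᵢ. Given (Xᵢ,Ω), the variables Πᵢ and τᵢ determine each other. Hence PIC = Σᵢ H(τᵢ | Xᵢ,Ω).

Fix the tapes. Inequality (2) with s = 1 gives Σᵢ H(τᵢ) ≥ 2H(τ). Since the Xᵢ are independent,

$$\sum_i I(X_i;\tau_i)\le\sum_i I(X_i;\tau)\le I(X;\tau)=H(\tau).$$

Subtracting, and then averaging over the tapes, gives

$$\mathrm{PIC}\ge H(\tau\mid\Omega). \tag{3}$$

In the zero-error case, Lemma 6 shows that (τ, σ(X), Ω) determines X. So H(τ | Ω) ≥ nk − n. Passing partial sums along a path attains this value.

Now suppose that all parties always halt and the error is at most ε. Each prefix in Lemma 5 then ends with a halting step, so it is the whole run. Thus, for fixed tapes, the inputs giving any one transcript form a product set. The Xᵢ are therefore independent given (τ,Ω).

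For i ≠ k, the output of party k is determined by (τ,Ω,X₋ᵢ). Fano's inequality gives

$$H(X_i\mid\tau,\Omega)=H(X_i\mid\tau,\Omega,X_{-i})\le h_2(\varepsilon)+\varepsilon n .$$

Finally H(τ | Ω) = I(X;τ | Ω) = Σᵢ (n − H(Xᵢ | τ,Ω)), and the term i = k is nonnegative. Now apply (3). ∎

## 4. Lower bounds on randomness

### 4.1 The term t log k

The argument of Section 3, applied to about half of the parties at once, shows that they can jointly see exponentially many transcripts while their own inputs stay fixed. Privacy says that any t of them see a fixed distribution. The next lemma shows that these two facts force large supports.

**Lemma 7.** Consider a family of distributions on a finite product set Σ₁ × ⋯ × Σ_s, all having the same marginal on every set of at most 2d coordinates. Suppose that the union U of their supports has at least 2^M elements, where M ≥ 0 is an integer. Then every member has support of size at least $\binom Md$.

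The proof combines the squaring argument used for sample spaces of bounded independence [ABI] with a rank estimate of a known type (see [KS]).

*Proof.* We may assume M > d, since otherwise $\binom Md\le1$. Introduce the indicator variables z_{i,v}(u) = 1[uᵢ = v]. Let V be the space of real functions on U given by polynomials of degree at most d in these variables.

*Step 1: each support has size at least dim V.* Suppose p ∈ V vanishes on the support of one member. The function p² is a sum of functions of at most 2d coordinates. So it has the same expectation, zero, under every member, and p vanishes on U. Restricting V to the support of any one member is therefore injective.

*Step 2: a monomial basis.* For a set A of variables, let z_A be their product, viewed as a function on U. These functions span ℝ^U. Order the variables. Order sets of variables by size, and break ties by declaring A < B when the largest element of A△B lies in B. Then A < B and C ∩ B = ∅ imply A ∪ C < B ∪ C.

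Let D be the family of sets B for which z_B is not in the span of {z_A : A < B}. Then {z_B : B ∈ D} is a basis of ℝ^U, so |D| ≥ 2^M.

If B ∉ D and C is disjoint from B, multiplying the relation for z_B by z_C shows that B ∪ C ∉ D. So D is closed under taking subsets.

*Step 3: counting.* It remains to show that D has at least $\binom Md$ sets of size at most d, since these give independent elements of V. Suppose it has fewer.

By the Kruskal–Katona theorem, for d < j ≤ M, any $\binom Mj$ distinct j-sets contain at least $\binom Md$ distinct d-subsets. So D has fewer than $\binom Mj$ sets of each such size j. In particular it has none of size M, and hence none larger. Thus $|D|<\sum_{j=d}^M\binom Mj\le2^M$, a contradiction. ∎

**Proposition 8.** Consider a t-private protocol for a function f that uses r random bits, possibly with a dealer, where t ≤ k−2. Suppose f is constant on a set Z of at least 2^{n(k−1)−c} inputs, where c ≥ 0 is an integer. Suppose also that, for some fixed tapes, distinct inputs in Z give distinct transcripts. Then:

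1. r ≥ ns(k−1−s)/k − c for every 1 ≤ s ≤ t.
2. If M = ⌊n(k−2)/4⌋ − c is nonnegative, then $2^r\ge\binom M{\lfloor t/2\rfloor}$.

*Proof.* Fix those tapes and let X be uniform on Z, so that H(τ) ≥ n(k−1) − c. For any 1 ≤ s ≤ k−1, inequality (2) gives

$$\mathbb E_S\,H(\tau_S\mid X_S)\ge p_s\,n(k-1)-c-sn=\frac{ns(k-1-s)}k-c=:\beta_s .$$

So there are an s-set S and a value y such that τ_S takes at least 2^{β_s} values as x ranges over Z_y = {x ∈ Z : x_S = y}.

Now let the tapes be random again. For x ∈ Z_y, let ν_x be the law of (τᵢ)_{i∈S} under P_x. These distributions have three properties:

- each has support of size at most 2ʳ, by (1);
- the union of their supports has size at least 2^{β_s};
- they agree on every set of at most t coordinates, by privacy.

If s ≤ t, they are all equal, which proves part 1.

For part 2, take s = ⌊(k−1)/2⌋. Then s(k−1−s) ≥ k(k−2)/4, so β_s ≥ M. Apply Lemma 7 with d = ⌊t/2⌋. ∎

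By Lemma 6, Proposition 8 applies to parity with Z = {x : σ(x) = 0} and c = 0.

Suppose t ≥ 2 and k ≥ 16t. Then M ≥ k/8, and d = ⌊t/2⌋ lies between t/3 and t/2. Since $\binom Md\ge(M/d)^d$, we obtain

$$r\ge \frac t3\log\frac{k}{4t}\qquad(t\ge2,\ k\ge16t). \tag{4}$$

### 4.2 The term t²Λ

For the rest of Section 4, fix a t-private protocol for σ without a dealer that uses r random bits. Let Z = {x : σ(x) = 0}. Lemma 6 and privacy give two facts.

- **(D)** Over all executions on inputs in Z, the value of τᵢ determines xᵢ.
- **(P)** For |T| ≤ t and x ∈ Z, the law of τ_T under P_x depends only on x_T.

We need an analogue of the Plotkin bound for distributions. Related alphabet bounds for secret sharing appear in [BGK].

**Lemma 9.** Let μ₁,…,μ_Q be distributions on [q]^m with pairwise disjoint supports. Suppose they have the same marginal on every set of ℓ coordinates, where ℓ < m. Then

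$$(\ell+1)(1-1/Q)\le m(1-1/q).$$

*Proof.* Use the standard inner product on real functions on [q]^m. Let E_j average over coordinate j, and put L = Σ_j (I − E_j).

Take an orthonormal basis of ℝ^q that contains a constant vector, and form the tensor basis. The operator L multiplies each basis vector by its number of nonconstant factors. In particular L is positive semidefinite.

The difference μ_a − μ_b is orthogonal to every function of at most ℓ coordinates. So it involves only eigenvalues at least ℓ+1. Let F = Σ_a μ_a and W = Σ_a ‖μ_a‖². Since the supports are disjoint,

$$\begin{aligned}(\ell+1)(Q-1)W&=(\ell+1)\sum_{a<b}\|\mu_a-\mu_b\|^2\\&\le\sum_{a<b}\langle\mu_a-\mu_b,L(\mu_a-\mu_b)\rangle\\&=Q\sum_a\langle\mu_a,L\mu_a\rangle-\langle F,LF\rangle .\end{aligned}$$

As μ_a is nonnegative, E_jμ_a ≥ μ_a/q pointwise. Hence ⟨μ_a, Lμ_a⟩ ≤ m(1−1/q)‖μ_a‖², and the last line is at most Qm(1−1/q)W. Divide by QW. ∎

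The next proof conditions on one party at a time, following [BDPV, GIS].

**Proposition 10.** Put g = k−t−2 and

$$q_\ell=\left\lceil\frac{g+\ell+1}{g+(\ell+1)2^{-n}}\right\rceil\ge2 .$$

Then $r\ge\sum_{\ell=1}^t(t-\ell+1)\log q_\ell$. In particular, r ≥ t(t+1)/2 and r ≥ t²Λ/32.

*Proof.* We successively *pin* links to particular labels. Let A be the event that all pinned links carry their pinned labels, and let N(A) = |A ∩ supp P₀|, where 0 is the all-zero input. Initially N(A) ≤ 2ʳ. We will keep N(A) ≥ 1.

There are phases i = 1,…,t. At the start of phase i, the pinned links are exactly those meeting [i−1]. The phase has steps indexed by ℓ = t−i+1, t−i, …, 1, and each step pins one more link at i.

Before step ℓ, the links pinned in this phase are {i,j} for j in a set U of size t−i+1−ℓ. So m = k−i−|U| = g+ℓ+1 links at i are still free.

For a ∈ 𝔽₂ⁿ, take any x ∈ Z with x₁ = ⋯ = x_{i−1} = 0 and xᵢ = a. Let μ_a be the law of the m free labels under P_x conditioned on A. Both A and these labels are determined by τ_{[i]}, and i ≤ t. So by (P), neither P_x(A) nor μ_a depends on the choice of x.

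Consider any ℓ free links {i,j}, j ∈ V. The set T = [i−1] ∪ U ∪ V has size t. Since k ≥ t+2, there is a party i′ outside T ∪ {i}. Choose x to equal a at i and i′, and 0 elsewhere. By (P), τ_T has the same law under P_x as under P₀.

Now τ_T determines both A and the ℓ chosen labels. Hence P_x(A) = P₀(A) > 0, so μ_a is well defined, and μ_a agrees with μ₀ on these ℓ coordinates.

The pinned and free labels together determine τᵢ. So by (D), the 2ⁿ distributions μ_a have disjoint supports.

Since ℓ ≥ 1, each coordinate takes the same set of values under every μ_a. Let q be the largest size of such a set. Lemma 9 gives

$$\frac1q\le\frac{g+(\ell+1)2^{-n}}{m},$$

so q ≥ q_ℓ. Choose a free link that takes q values, and pin it to the one among them that occurs in the fewest elements of A ∩ supp P₀. This divides N(A) by at least q_ℓ and keeps it positive.

At the end of the phase, pin the remaining links at i so that N(A) stays positive. Step ℓ occurs in t−ℓ+1 phases, which proves the main inequality. Since q_ℓ ≥ 2, we get r ≥ t(t+1)/2.

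For ℓ ≥ t/2 we have g+ℓ+1 ≥ k/2, so

$$1/q_\ell\le 2(k-t)/k+2^{-n}\le5\cdot2^{-\Lambda}.$$

Thus log q_ℓ ≥ max{1, Λ−3} ≥ Λ/4. The coefficients t−ℓ+1 of these terms sum to at least t²/8, so r ≥ t²Λ/32. ∎

### 4.3 The term linear in n

This bound and its proof are due to Sun [Sun]. We repeat the argument because our model allows variable communication patterns.

**Proposition 11.** r ≥ nt(k−1)/(k−t).

*Proof.* Let X be uniform on Z, let the tapes be random, and put ρ = H(τ | X) ≤ r. By (D), H(τ) = n(k−1) + ρ. By (P), every t-set T satisfies

$$H(\tau_T)=I(X;\tau_T)+H(\tau_T\mid X)\le tn+\rho .$$

So (2) gives (1−p_t)H(τ) ≥ n(k−1−t), that is, H(τ) ≥ nk(k−1)/(k−t). Subtract n(k−1). ∎

## 5. The protocol

As in [KM], some parties act as sources of masks, and a masked partial sum travels along a path. In [KM], each source must on its own protect against every coalition, which costs about t log(k/t) bits per source. We use 3t sources and allow each to fail against some coalitions. It suffices that no coalition makes t sources fail at once. The union bound over coalitions is then paid once in total, rather than once per source.

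### 5.1 The template

Parties 1,…,s are the sources. The protocol is specified by fixed matrices

$$B_j\in\mathbb F_2^{n\times b},\qquad W_{ij}\in\mathbb F_2^{b\times\lambda}\qquad(j\in[s],\ i\in[k-1]).$$

Set W_{0j} = W_{kj} = 0.

1. Source j draws a uniform seed ρ_j ∈ 𝔽₂^λ. It gives each party i the vector y_{ij} = (W_{ij} + W_{i−1,j})ρ_j.
2. Let v₀ = 0. For i = 1,…,k, party i computes vᵢ = v_{i−1} + xᵢ + Σ_j B_j y_{ij}. If i < k, it sends vᵢ to party i+1. Party k outputs v_k.

The protocol uses sλ random bits. By telescoping,

$$v_i=x_1+\dots+x_i+\sum_jB_jW_{ij}\rho_j , \tag{5}$$

so v_k = σ(x).

For a coalition T, let J(T) = {i−1, i : i ∈ T} ∩ [k−1]. Call source j *good for T* if the rows of the matrices W_{ij}, i ∈ J(T), taken together, are linearly independent. Otherwise call it *bad*. Say that a set H of sources *spans* if the columns of the matrices B_j, j ∈ H, span 𝔽₂ⁿ.

**Lemma 12.** Suppose that for every T with |T| ≤ t, the sources outside T that are good for T span. Then the protocol is strongly t-private.

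*Proof.* Fix T and let H be this set of sources. Choose matrices L_j ∈ 𝔽₂^{b×n} with Σ_{j∈H} B_jL_j = I.

Let x_T = x′_T, and if k ∈ T assume also σ(x) = σ(x′). Put δᵢ = Σ_{l≤i}(x_l + x′_l). Then δ₀ = 0, and δᵢ = δ_{i−1} for i ∈ T. If k ∈ T, then δ_k = 0.

For j ∈ H, goodness gives a vector Δ_j with

$$W_{ij}\Delta_j=L_j\delta_i\qquad\text{for all }i\in J(T).$$

This equation also holds for i = 0, and for i = k when k ∈ T, since both sides then vanish. Put Δ_j = 0 for j ∉ H.

Compare the executions on (x,ρ) and (x′,ρ+Δ).

- The inputs and seeds of T are the same.
- For i ∈ T and j ∈ H, the vector y_{ij} changes by L_j(δᵢ + δ_{i−1}) = 0. For j ∉ H it is also unchanged.
- For i ∈ J(T), equation (5) shows that vᵢ changes by δᵢ + Σ_{j∈H} B_jL_jδᵢ = 0.

These values determine the view of T. Translation by Δ preserves the uniform distribution on seeds, so the view has the same law on x and x′. ∎

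It suffices to check the hypothesis for |T| = t, because a source that is good for T is good for every subset of T.

We will use one elementary fact: a independent uniform vectors in 𝔽₂^c are linearly dependent with probability less than 2^{a−c}.

### 5.2 The case k ≥ 3t

Take

$$s=3t,\qquad b=\lceil n/t\rceil+3,\qquad\lambda=2tb+\lceil\log k\rceil+3 .$$

Choose the B_j uniformly at random. A given set of t sources fails to span with probability less than 2^{n−tb} ≤ 2^{−3t}. There are fewer than 2^{3t} such sets. So we can fix the B_j so that every t sources span.

Next choose the W_{ij} uniformly and independently. Fix a t-set T. Since |J(T)| ≤ 2t, each source is bad for T with probability less than 2^{2tb−λ} ≤ 1/(8k), independently of the others. So

$$\Pr[\text{at least }t\text{ sources are bad for }T]\le\binom{3t}{t}(8k)^{-t}<k^{-t}.$$

There are at most kᵗ sets T. So we can fix the W_{ij} so that every t-set has fewer than t bad sources.

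At least t good sources then lie outside T, and Lemma 12 applies. Since tb ≤ n + 4t,

$$R(k,t,n)\le3t\lambda\le6tn+36t^2+3t\log k\le36\,\Phi . \tag{6}$$

### 5.3 The case k < 3t

Take s = k and λ = (k−1)b. Let W_{ij} select the i-th block of b bits of the seed. Every source is then good for every T. So we need only that every h = k−t sources span.

One choice is b = n and B_j = I. Another is b = ⌈n/h + log(ek/h)⌉ with random B_j, for which the failure probability is less than $\binom kh2^{n-hb}\le1$.

The smaller of these two values of b is at most n/h + Λ + 2 ≤ n/h + 3Λ. Hence

$$R(k,t,n)\le k^2b\le\frac{3ntk}{k-t}+27t^2\Lambda\le36\,\Phi . \tag{7}$$

### 5.4 An explicit variant

For k ≥ 2t, take s = 2t and b = max{⌈n/t⌉, ⌈log k⌉}. Fix distinct α₁,…,α_k in the field with 2ᵇ elements. Let the seed ρ_j be a polynomial of degree less than 2t over this field, and put W_{ij}ρ_j = ρ_j(αᵢ) for i ∈ [k−1]. By interpolation, every source is good for every coalition of size at most t.

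Let B_jw be the first n bits of (w, α_jw, …, α_j^{t−1}w). Every t sources span, by the Vandermonde determinant. This gives an explicit protocol with 4t²b = O(tn + t² log k) random bits. For n = 1 it saves a factor log k over the explicit protocol of [GIS].

## 6. Proofs of Theorems 1, 2 and 4

**Proof of Theorem 1.** The upper bound is given by (6) and (7). For the lower bound, let r = R(k,t,n). We first show that

$$t\log k\le6r. \tag{8}$$

If k ≤ 16t², then log k ≤ 4 + 2 log t ≤ 3t, and (8) follows from r ≥ t²/2. If k > 16t², then k/(4t) ≥ √k, and (8) follows from (4).

Proposition 10 gives t²Λ ≤ 32r. Since k ≥ 4, Proposition 11 gives ntk/(k−t) ≤ 4r/3. Adding the three bounds gives Φ ≤ 40r. ∎

**Proof of Theorem 2.** For the upper bound, let the dealer be the only source in Section 5.1. Take b = n, B₁ = I and $\lambda=2tn+\lceil\log\binom kt\rceil$. With random matrices W_{i1}, the dealer is bad for a given t-set with probability less than $1/\binom kt$. So some choice makes it good for all t-sets. The dealer belongs to no coalition, so the proof of Lemma 12 applies. The cost is λ = O(t(n + log(k/t))).

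For the lower bound, apply part 1 of Proposition 8 with s = min{t, ⌊(k−1)/2⌋}. We have s ≥ t/2 and (k−1−s)/k ≥ 1/3, so r ≥ nt/6.

If k < 16t, this already gives t log(k/t) ≤ 4t ≤ 24r. If k ≥ 16t, then k/(4t) ≥ √(k/t), and (4) gives t log(k/t) ≤ 6r. ∎

**Proof of Theorem 4.** (a) Fix i ≠ k. Choose an input u with uᵢ = 0 and f(u) ≠ f(u + eᵢ), where eᵢ is the i-th unit vector.

Suppose that some value of τᵢ occurs both in an execution with xᵢ = 0 and in an execution E′ with x′ᵢ = 1. By strong privacy, it also occurs in an execution E on u. The hybrid of Lemma 5 has input u + eᵢ, yet party k outputs f(u) in it. This is a contradiction, so τᵢ determines xᵢ for every i ≠ k.

Among the inputs with x_k = 0, at least 2^{k−2} share a value of f. Apply part 2 of Proposition 8 to this set, with n = c = 1.

(b) Let Z = {x : x_k = 0}, on which AND is 0. For i ≠ k, let u be all ones except that uᵢ = 0. Since AND(u) = 0, ordinary privacy shows that any value of τᵢ occurring on an input x ∈ Z with xᵢ = 0 also occurs on u. The argument in (a) then gives (D) for this Z. Property (P) holds by privacy.

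Proposition 8 now applies with n = 1 and c = 0, which gives (4). The proof of Proposition 10 also applies, using the input aeᵢ ∈ Z in place of the input equal to a at both i and i′. So r ≥ t(t+1)/2, and (8) follows as before. ∎

## 7. Scope

The randomness bounds concern perfect privacy and the worst-case number of coins, as in [KM, GR, GIS]. Proposition 11 also bounds the entropy of the transcript given the inputs, but we do not claim this for the other two terms. As in [KM], the matrices of the optimal protocol are fixed once by the probabilistic method. Finding an explicit protocol with O(t² + t log k) random bits remains open.
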